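# A short proof of the Arak-type inverse Littlewood–Offord theorem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Götze, Eliseeva and Zaitsev showed that if a weighted sum of i.i.d. random variables has polynomially large concentration, then most of the weights lie near a small convex progression of bounded rank. Their proof quotes an inequality of Arak. The parallel theorem of Nguyen and Vu rests on a Freiman-type theorem. We give a short proof that uses neither. We lift the weights to a lattice of logarithmic dimension and repeatedly divide out a shortest relation. The argument also gives the non-asymptotic form of the theorem, with an exponential factor in the volume replaced by a quadratic one.

## 1. Introduction

Let $X,X_1,\dots,X_n$ be i.i.d. real random variables, and put $p(u)=\mathbf P(|X-X_1|>u)$. For real weights $a_1,\dots,a_n$ write
$$S=\sum_{j=1}^n X_ja_j,\qquad Q(\tau)=\sup_x\mathbf P(|S-x|\le\tau/2).$$
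Weights are always counted with multiplicity.

A *convex progression* (CGAP) of *rank* $r$ is a set
$$K=\{\langle\nu,\xi\rangle:\nu\in\mathbb Z^r\cap V\},$$
where $\xi\in\mathbb R^r$ and $V=-V\subset\mathbb R^r$ is convex. Its *volume* is $|\mathbb Z^r\cap V|$, which is at least $|K|$. Replacing $V$ by $V\times[-\frac12,\frac12]$ raises the rank without changing $K$ or the volume.

### The theorem

The main theorem of Götze, Eliseeva and Zaitsev is the following inverse principle.

**Theorem A** ([5, Theorem 3]). *Fix $d\ge1$, $\varepsilon,\theta\in(0,1]$ and $\alpha,\gamma,p_0>0$. Suppose that $p(1)\ge p_0$. Let $\tau\ge0$ and $a_1,\dots,a_n\in\mathbb R^d$. Let $q_l$ be the value of $Q(\tau)$ for the $l$-th coordinates of the weights, and suppose that $q_l\ge n^{-\alpha}$ for all $l$. Let $n^{-\gamma}\le\rho\le1$ and $\varepsilon n^\theta\le n'\le n$.*

*Then there is a product $K=K_1\times\dots\times K_d$ of CGAPs, of total rank $O(1)$, with*
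$$|K|\le\prod_{l=1}^d\max\bigl\{O\bigl(q_l^{-1}\rho^{-1}(n')^{-1/2}\bigr),1\bigr\},$$
*such that at least $n-dn'$ weights lie within $\tau\rho$ of $K$ in the maximum norm. The implied constants depend only on the fixed parameters.*

They deduce it from a non-asymptotic inequality.

**Theorem B** ([5, Theorem 2]). *Let $d=1$, $\tau\ge0$, $\varkappa,\delta>0$, $r,m\in\mathbb N$ and $p=p(\tau/\varkappa)>0$. Let $b$ be the least possible number of weights at distance more than $\delta$ from a CGAP of rank $r$ and volume at most $m$. Put $\beta=pb/2$. Then, for an absolute constant $c$,*
$$Q(\tau)\le c^{r+1}\Bigl\lceil\frac\varkappa\delta\Bigr\rceil\left(\frac1{m\sqrt\beta}+\frac{(r+1)^{5r/2}}{\beta^{(r+1)/2}}\right).$$
*For $\tau=\delta=0$ the same holds without the factor $\lceil\varkappa/\delta\rceil$.*

Since CGAPs are symmetric, $\beta$ is the quantity $\beta_{r,m}(M_0,\delta)$ of [5].

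### Previous proofs

I know of three routes to results of this kind.

* The proof in [5] compares $S$ with a compound Poisson law and then quotes Arak's inequality ([1]; [2, Chapter II, Theorem 4.3]). That inequality contains all the structural work. The later refinements [6, 7] also quote it.
* Nguyen and Vu [9] prove a closely related theorem under a stronger hypothesis on $X$. They use a "long range" version of Freiman's theorem, deduced from the structure theory of iterated sumsets in [10]. The constant they report for it is triply exponential.
* Tao and Vu [12] treat $\tau=0$ for lazy random signs. They use a theorem of Sárközy and an embedding theorem for progressions, and they lose a small power of $n$.

### What is new

We prove Theorems A and B from scratch, through the following statement. Call $(\tau,\delta,p)$ *admissible* if $p>0$ and either

* $\tau,\delta>0$ and $p=p(\tau/\delta)$, or
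* $\tau=\delta=0$ and $p=p(0)$.

**Theorem 1.** *There is an absolute constant $C$ with the following property. Let the weights be real, let $(\tau,\delta,p)$ be admissible, and let $q=Q(\tau)>0$. Suppose that $r\in\mathbb N$ and $b>0$ satisfy*
$$\sqrt{pb}\ge Cr^{5/2}q^{-1/(r+1)}.\tag{1}$$
*Then there is a CGAP $K$ of rank at most $r$ and volume at most*
$$1+\frac{Cr^2}{q\sqrt{pb}}$$
*such that fewer than $b$ weights are at distance more than $\delta$ from $K$.*

The corresponding volume bound in [5, 6, 7] has $c^{r+1}$ in place of $Cr^2$.

The main contribution is the proof, which occupies Sections 2–4. It uses only textbook facts: Jensen's inequality, Plancherel's theorem, Carathéodory's theorem on convex hulls, the finite-dimensional Hahn–Banach theorem, and the existence of lattice bases. The role of the theorems of Arak and Freiman is played by Lemma 3, which is a pigeonhole argument. No sumset structure theorem, Minkowski theorem or John-type theorem is needed.

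The other Littlewood–Offord results of [5], Theorems 5–7 there, concern progressions of logarithmic rank and quote a second theorem of Arak. In Section 6 we prove them directly, in a stronger form.

**Theorem 2.** *Let the weights be real, let $(\tau,\delta,p)$ be admissible, and let $q=Q(\tau)>0$. Put $s=\lceil4\ln(51/q)\rceil$. There are $u_1,\dots,u_s\in\mathbb R$ such that at most $2s/p$ weights are at distance more than $\delta$ from $\{\sum_l\epsilon_lu_l:\epsilon_l\in\{-1,0,1\}\}$.*

In [5, 6, 7] the number of exceptions is $O(s^3/p)$.

### Credit for the ideas

The Fourier step in Section 4 is standard. It follows Esséen [4], Halász [8], the proof of [5, Lemma 1], and the dual-set argument of [9]. Rounding to a fine grid also appears in [9]. Maximal sets with distinct subset sums are a standard tool, and Section 6 develops their use in [11]. Dividing a convex progression by a relation is the usual way to make it proper [3, 10].

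The observation behind Lemma 3 is that, in quotient norms, the losses from successive divisions add instead of multiplying. One can therefore start in logarithmic dimension, where no structure theorem is needed. I know Arak's proof only through the accounts in [5, 6], so I claim no priority over it for individual steps.

## 2. The lifting lemma

For a finite set $A\subset\mathbb R$ and real $k\ge0$, let $\Sigma_kA$ be the set of sums of at most $k$ terms from $A\cup(-A)$. Repetitions and the empty sum are allowed.

A *model* $(\Lambda,\phi)$ consists of a lattice (a discrete subgroup) $\Lambda$ in a finite-dimensional real normed space $E$, and a linear map $\phi:E\to\mathbb R$. Put
$$\Lambda(t)=\{x\in\Lambda:\|x\|\le t\}.$$
Then $\phi(\Lambda(t))$ is a CGAP of volume $|\Lambda(t)|$ and rank $\dim\operatorname{span}\Lambda(t)$. To see this, choose a basis of the lattice $\Lambda\cap\operatorname{span}\Lambda(t)$.

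For $0\ne v\in\Lambda$, let $\Lambda/v$ be the image of $\Lambda$ in $E/\mathbb Rv$, with the quotient norm. It is a lattice, because $v$ is a multiple of a member of some basis of $\Lambda$. Moreover,
$$\text{every }y\in\Lambda/v\text{ has a preimage }x\in\Lambda\text{ with }\|x\|\le\|y\|+\tfrac12\|v\|.\tag{2}$$
Indeed, take any preimage $x_0\in\Lambda$, choose a real $t$ with $\|x_0+tv\|=\|y\|$, and round $t$ to a nearest integer.

**Lemma 3.** *Let $A\subset\mathbb R$ be finite, $R\in\mathbb N$ and $M\ge2$. Suppose that*
$$|\Sigma_kA|\le M\qquad\text{and}\qquad k\ge5M^{1/R}(\log_2M)^2.$$
*Put $h=k/(2R)$. Then there is a model with $A\subset\phi(\Lambda(1))$ in which $\phi$ maps $\Lambda(h)$ injectively into $\Sigma_kA$.*

*Proof.* Call a radius $t$ *safe* for a model if $\phi(\Lambda(t))\subset\Sigma_kA$.

*The initial model.* Choose a maximal subset $\{u_1,\dots,u_s\}$ of $A$ whose $2^s$ subset sums are distinct. Then $s\le\log_2M$. Otherwise $\lfloor\log_2M\rfloor+1\le k$ of these numbers would already produce more than $M$ elements of $\Sigma_kA$.

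Let $\Lambda=\mathbb Z^s\subset\mathbb R^s$ and $\phi(x)=\sum_lx_lu_l$. By maximality, each $a\in A$ equals $\phi(v_a)$ for some $v_a\in\{-1,0,1\}^s$. For $a=u_l$ take the $l$-th unit vector. Give $\mathbb R^s$ the norm whose unit ball is the convex hull of the points $\pm v_a$.

The radius $t=k-2s^2$ is safe. Indeed, by Carathéodory's theorem any $x\in\Lambda(t)$ can be written as
$$x=\sum_{l=0}^sc_lw_l,\qquad w_l\in\{\pm v_a:a\in A\},\quad c_l\ge0,\quad\sum_lc_l\le t.$$
The remainder $y=x-\sum_l\lfloor c_l\rfloor w_l$ is an integer vector with $\sum_l|y_l|\le s(s+1)\le2s^2$. Hence $\phi(x)=\sum_l\lfloor c_l\rfloor\phi(w_l)+\sum_ly_lu_l$ lies in $\Sigma_kA$.

*Dividing out relations.* As long as $\Lambda(2h)$ contains a nonzero $v$ with $\phi(v)=0$, take a shortest such $v$ and replace $\Lambda$ by $\Lambda/v$. The map $\phi$ descends to the quotient. The images of the $v_a$ still have norm at most $1$ and span the space. Each step lowers the dimension by one and, by (2), costs at most $\|v\|/2$ of the safe radius. When the process stops, $\phi$ is injective on $\Lambda(h)$. It remains to check that $h$ is then safe.

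Consider a step taken in dimension at least $R$, so that $R\le s$, and suppose that $k/2$ is safe before it. Choose $R$ linearly independent vectors in $\Lambda(1)$. Their combinations with integer coefficients in $[0,M^{1/R}]$ are more than $M$ distinct points. These points and their differences have norm at most $sM^{1/R}\le k/2$. Two of the points must have the same image in $\Sigma_kA$, so $\|v\|\le sM^{1/R}$.

There are at most $s$ such steps, and
$$2s^2+\tfrac12s^2M^{1/R}\le k/2.$$
By induction, $k/2$ remains safe through all steps taken in dimension at least $R$. At most $R-1$ steps follow, each costing at most $h$. So $k/2-(R-1)h=h$ is safe at the end. ∎

## 3. From a small sumset to a progression

Write $\operatorname{mes}$ for Lebesgue measure. The size of a finite set $Y\subset\mathbb R$ at scale $\sigma$ is
$$|Y|_\sigma=\sigma^{-1}\operatorname{mes}\bigl(Y+[-\sigma/2,\sigma/2]\bigr)\quad(\sigma>0),\qquad|Y|_0=|Y|.$$
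If $\sigma$ is smaller than all gaps in $Y$, then $|Y|_\sigma=|Y|$. Put $C_0=2^{32}$. We make no attempt to optimize constants.

**Proposition 4.** *Let $A\subset\mathbb R$ be finite, $\sigma\ge0$ and $r\in\mathbb N$. Suppose that*
$$|\Sigma_kA|_\sigma\le N\qquad\text{and}\qquad k\ge C_0r^2N^{1/(r+1)}.$$
*Then all of $A$ lies within $\sigma$ of a CGAP of rank at most $r$ and volume at most $1+6400\,r^2N/k$.*

*Proof.* Note that $N\ge1$. Put
$$L=k/r^2\ge C_0,\qquad M=4kN,\qquad g=\lfloor k/(36r)\rfloor\ge k/(40r).$$
Then $M\le4r^2L(L/C_0)^{r+1}\le L^{3r}$, and so
$$5M^{1/(6r)}(\log_2M)^2\le45r^2\sqrt L\,(\log_2L)^2\le r^2L=k.$$
Thus Lemma 3, with $R=6r$ and $h\ge3g$, applies to every finite set $A'$ with $|\Sigma_kA'|\le M$.

*Step 1. There is a model $(\Gamma,\chi)$ such that*
$$A\text{ lies within }\sigma\text{ of }\chi(\Gamma(2)),\qquad|\Gamma(2g)|\le M/g.\tag{3}$$

If $\sigma=0$, apply Lemma 3 to $A$ and use $N\le M/g$.

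If $\sigma>0$, rescale $A$ and $\sigma$ so that $\sigma=4k$. Round each element of $A$ to a nearest integer, adjoin the number $1$, and call the resulting set $A'$. Every element of $\Sigma_kA'$ is an integer within $k$ of $\Sigma_kA$. The unit intervals centred at these integers lie in $\Sigma_kA+[-2k,2k]$, so $|\Sigma_kA'|\le4kN=M$.

Lemma 3 gives a model with $A'\subset\phi(\Lambda(1))$ and $|\Lambda(3g)|\le M$. Choose $w\in\Lambda(1)$ with $\phi(w)=1$.

* **Suppose $\|w\|\ge1/g$.** By Hahn–Banach there is a linear functional $\ell$ of norm at most $g$ with $\ell(w)=1$. Take $\Gamma=\Lambda/w$ and $\chi=\phi-\ell$, which descends to the quotient. Then $A'$ lies within $g$ of $\chi(\Gamma(1))$. By (2), each point of $\Gamma(2g)$ has a preimage $x\in\Lambda(2g+\frac12)$. It therefore has the $g$ preimages $x,x+w,\dots,x+(g-1)w$ in $\Lambda(3g)$.

* **Suppose $\|w\|<1/g$.** Take $\Gamma=\{x\in\Lambda:\phi(x)\in g\mathbb Z\}$ and $\chi=\phi$. If $x\in\Lambda(1)$ and $\phi(x)\in A'$, then one of $x,x+w,\dots,x+(g-1)w$ lies in $\Gamma(2)$. So $A'$ lies within $g$ of $\chi(\Gamma(2))$. The points $y+jw$, with $y\in\Gamma(2g)$ and $j=0,\dots,g-1$, are distinct and lie in $\Lambda(3g)$.

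In both cases $g|\Gamma(2g)|\le M$. Since $g+\frac12\le\sigma$, this proves (3).

*Step 2. The progression $\chi(\Gamma(2))$ has the required volume and rank.*

Let $P=\Gamma(2)$. By (3), $|\Gamma(2g)|\le160\,rN$.

Finite nonempty subsets $Y,Z$ of a lattice satisfy $|Y+Z|\ge|Y|+|Z|-1$. Indeed, in a lexicographic order the sets $Y+\min Z$ and $\max Y+Z$ share exactly one point. The sum of $g$ copies of $P$ lies in $\Gamma(2g)$, so $g(|P|-1)\le160\,rN$. Hence $|P|\le1+6400\,r^2N/k$.

Suppose that $P$ contained $r+1$ linearly independent vectors. Their combinations with integer coefficients in $[0,g/(r+1)]$ would give at least
$$\Bigl(\frac g{r+1}\Bigr)^{r+1}\ge\Bigl(\frac L{80}\Bigr)^{r+1}\ge\Bigl(\frac{C_0}{80}\Bigr)^{r+1}N>160\,rN$$
points of $\Gamma(2g)$. This is impossible, so the rank is at most $r$. ∎

## 4. The Fourier step and the proof of Theorem 1

Let $(\tau,\delta,p)$ be admissible and $q=Q(\tau)>0$. Put
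$$\psi(t)=\frac p4\sum_j(1-\cos ta_j)=\frac p8\sum_j|1-e^{ita_j}|^2.$$
We use the Fejér kernel
$$F(x)=\Bigl(\frac{\sin(x/2)}{x/2}\Bigr)^2=\int_{-1}^1(1-|t|)e^{itx}\,dt.$$
It is nonnegative, and at least $\frac12$ on $[-1,1]$.

**Lemma 5.** *The inequality*
$$q\le4\int_0^1e^{-\psi(t/\sigma)}\,dt\tag{4}$$
*holds for some $\sigma\in(0,\delta)$ if $\delta>0$, and for some arbitrarily small $\sigma>0$ if $\delta=0$.*

*Proof.* If $\delta>0$, put $u=\tau/\delta$ and $\eta=\tau$. If $\delta=0$, fix $u>0$ with $p(u)\ge p/2$, and let $\eta>0$ be arbitrary. In both cases $p(u)\ge p/2$ and
$$q\le Q(\eta)\le2\sup_x\mathbf EF\bigl((S-x)/\eta\bigr)\le4\int_0^1|\mathbf Ee^{itS/\eta}|\,dt.$$

Let $Z$ have the law of $|X-X_1|$ conditioned to exceed $u$. Since $y\le e^{-(1-y^2)/2}$ and $|\mathbf Ee^{itX}|^2=\mathbf E\cos t(X-X_1)$, we have
$$|\mathbf Ee^{itX}|\le\exp\Bigl(-\frac p4\,\mathbf E(1-\cos tZ)\Bigr).$$
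Independence and Jensen's inequality give
$$|\mathbf Ee^{itS/\eta}|\le e^{-\mathbf E\psi(tZ/\eta)}\le\mathbf Ee^{-\psi(tZ/\eta)}.$$
Integrate over $t\in[0,1]$, and choose a value $z>u$ of $Z$ at which the integral is at least its mean. Then (4) holds with $\sigma=\eta/z<\eta/u$. ∎

**Proof of Theorem 1.** Take $C=300\,C_0$, and take $\sigma$ from Lemma 5. If $\delta=0$, choose $\sigma$ smaller than all gaps in the finite set $\Sigma_{\sqrt b}\{a_1,\dots,a_n\}$.

For $\lambda\in\mathbb N$ let $T_\lambda=\{t\in[0,1]:\psi(t/\sigma)<\lambda\}$. By (4),
$$q\le4\sum_{\lambda\ge1}e^{1-\lambda}\operatorname{mes}T_\lambda.$$
Since $4\sum_{\lambda\ge1}e^{1-\lambda}2^\lambda=8e/(e-2)<32$, some $T=T_\lambda$ has measure $\mu\ge2^{\lambda-5}q$. Fix this $\lambda$ and put
$$k=\tfrac16\sqrt{pb/\lambda},\qquad N=2^{10-\lambda}/q,\qquad D(x)=\Bigl(\frac1\mu\int_T|1-e^{itx/\sigma}|^2\,dt\Bigr)^{1/2}.$$

The function $D$ is even, and it is subadditive by the triangle inequality in $L^2$. Also
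$$D(x)\le|x|/\sigma,\qquad\sum_jD(a_j)^2\le8\lambda/p.$$
Let $A$ be the set of weights with $D(a_j)\le1/(2k)$. The number of other weights is at most $32k^2\lambda/p<b$.

By subadditivity, $D\le1$ on $\Sigma_kA+[-\sigma/2,\sigma/2]$. On this set the function $f(x)=\mu^{-1}\int_Te^{itx/\sigma}dt$ satisfies $\operatorname{Re}f=1-D^2/2\ge\frac12$. Plancherel's theorem gives $\int_{\mathbb R}|f|^2=2\pi\sigma/\mu$. Therefore
$$|\Sigma_kA|_\sigma\le8\pi/\mu\le N.$$
If $\delta=0$, then $k\le\sqrt b$ and the choice of $\sigma$ show that $|\Sigma_kA|_0\le N$. In that case replace $\sigma$ by $0$. Now $\sigma\le\delta$ in both cases.

Use (1) and the inequality $2^x\ge\sqrt x$ with $x=\lambda/(r+1)$ to get
$$\frac k{N^{1/(r+1)}}=\frac{\sqrt{pb}\;q^{1/(r+1)}}{6\cdot2^{10/(r+1)}}\cdot\frac{2^{\lambda/(r+1)}}{\sqrt\lambda}\ge\frac{Cr^{5/2}}{192\sqrt{r+1}}\ge C_0r^2.$$
So Proposition 4 applies to $A$. Since $N/k\le2^{13}/(q\sqrt{pb})$ and $6400\cdot2^{13}<C$, it gives the required progression. ∎

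## 5. Theorems A and B

**Proof of Theorem A.** Fix a coordinate $l$ and put $\delta=\tau\rho$. An interval of length $\tau$ is covered by $\lceil1/\rho\rceil\le2/\rho$ intervals of length $\delta$. So, in this coordinate,
$$q:=Q(\delta)\ge\rho q_l/2\ge n^{-\alpha-\gamma}/2.$$
Let $r$ be the least positive integer with $r+1>2(\alpha+\gamma)/\theta$. We apply Theorem 1 to the admissible triple $(\delta,\delta,p)$ with $b=n'$. Here $p\ge p(1)\ge p_0$, so $\sqrt{pb}\ge\sqrt{p_0\varepsilon}\,n^{\theta/2}$. Thus (1) holds for all $n\ge n_0$, where $n_0$ depends only on the fixed parameters.

For such $n$ we obtain a CGAP $K_l$ of rank at most $r$, with fewer than $n'$ exceptional weights. Its volume is an integer at most $1+y$, where $y=O(q_l^{-1}\rho^{-1}(n')^{-1/2})$. Hence it is at most $\max\{2y,1\}$.

For $n<n_0$, let $K_l$ consist of all $\{-1,0,1\}$-combinations of the $l$-th coordinates of the weights. Its rank $n$ and volume $3^n$ are $O(1)$. This suffices, because $q_l^{-1}\rho^{-1}(n')^{-1/2}\ge n_0^{-1/2}$.

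Finally, take $K=K_1\times\dots\times K_d$. At most $dn'$ weights are exceptional in some coordinate. ∎

**Proof of Theorem B.** Suppose first that $\tau>0$. Put $\tau_1=\tau\delta/\varkappa$ and $q=Q(\tau_1)$. Then $(\tau_1,\delta,p)$ is admissible and $Q(\tau)\le\lceil\varkappa/\delta\rceil q$. We may assume $q,b>0$.

Either (1) fails, or Theorem 1 produces a CGAP with fewer than $b$ exceptions. In the second case its volume is at least $m+1$, by the definition of $b$. Therefore
$$q\le\max\left\{\frac{Cr^2}{m\sqrt{pb}},\ \Bigl(\frac{Cr^{5/2}}{\sqrt{pb}}\Bigr)^{r+1}\right\}.$$
Since $r^2\le r^{5/2}\le4^r$ and $pb\ge\beta$, the theorem follows with $c=4C$.

For $\tau=\delta=0$, use the triple $(0,0,p)$ in the same way. The case $\tau=0<\delta$ follows from this one, because $b$ is nonincreasing in $\delta$. ∎

## 6. Progressions of logarithmic rank

This section is not needed for Theorems A and B. It uses only Lemma 5.

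**Proof of Theorem 2.** Take $\sigma$ from Lemma 5. If $\delta=0$, choose it smaller than every nonzero number $|\sum_j\epsilon_ja_j|$ with $\epsilon_j\in\{-1,0,1\}$.

Call a set $I$ of indices *free* if $|\sum_{j\in I}\epsilon_ja_j|>\sigma$ for every nonzero $\epsilon\in\{-1,0,1\}^I$. By Fourier inversion, $\int_{\mathbb R}F(t)e^{itx}dt=2\pi\max\{1-|x|,0\}$. So if $I$ is free and $|I|=s$, only the constant term of the product
$$W_I(t)=\prod_{j\in I}\frac{3+\cos(ta_j/\sigma)}4$$
contributes to its integral against $F$. That is, $\int_{\mathbb R}FW_I=2\pi(3/4)^s$.

Let $J=\lceil2/p\rceil$, and suppose there are disjoint free sets $I_1,\dots,I_J$ of size $s$. By convexity, and because $e^{-y}\le1-y/2$ on $[0,1]$,
$$e^{-\psi(t/\sigma)}\le\exp\Bigl(-\frac1J\sum_{l=1}^J\sum_{j\in I_l}\frac{1-\cos(ta_j/\sigma)}2\Bigr)\le\frac1J\sum_{l=1}^JW_{I_l}(t).$$
Since $F\ge\frac12$ on $[0,1]$, inequality (4) gives $q\le16\pi(3/4)^s<51e^{-s/4}\le q$. This is a contradiction.

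Hence a maximal family of disjoint free sets of size $s$ covers at most $(J-1)s\le2s/p$ indices. Discard these indices. Among the remaining ones choose a maximal free set $I$. Subsets of free sets are free, so $|I|<s$.

By maximality, every remaining weight is within $\sigma$ of a $\{-1,0,1\}$-combination of the $a_j$, $j\in I$. If $\delta>0$, then $\sigma<\delta$. If $\delta=0$, the choice of $\sigma$ makes the weight equal to that combination. Take the $u_l$ to be these $a_j$, padded with zeros. ∎

To recover [5, Theorems 5–7], let $\tau_l\ge\delta_l\ge0$, and let $q_l$ be the value of $Q(\tau_l)$ in coordinate $l$. Then $Q(\delta_l)\ge\frac12q_l\,\delta_l/\tau_l$, with the convention $0/0=1$. Apply Theorem 2 in each coordinate to the triple $(\delta_l,\delta_l,p)$, and take the product of the resulting sets. With
$$H=\sum_{l=1}^d\bigl(|\ln q_l|+\ln(\tau_l/\delta_l)+1\bigr),$$
the total rank is $O(H)$ and the number of exceptional weights is $O(H/p(1))$. If all $\tau_l=0$, then $p(0)$ replaces $p(1)$. These are the bounds of [5], except that there each summand of $H$ is cubed in the count of exceptions.

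## References

1. T. V. Arak, *On the convergence rate in Kolmogorov's uniform limit theorem. I*, Theory Probab. Appl. 26 (1982), 219–239.
2. T. V. Arak and A. Yu. Zaitsev, *Uniform limit theorems for sums of independent random variables*, Proc. Steklov Inst. Math. 174 (1988).
3. Y. Bilu, *Structure of sets with small sumset*, Astérisque 258 (1999), 77–108.
4. C.-G. Esséen, *On the Kolmogorov–Rogozin inequality for the concentration function*, Z. Wahrsch. Verw. Gebiete 5 (1966), 210–216.
5. F. Götze, Yu. S. Eliseeva and A. Yu. Zaitsev, *Arak inequalities for concentration functions and the Littlewood–Offord problem*, arXiv:1506.09034.
6. F. Götze and A. Yu. Zaitsev, *New applications of Arak's inequalities to the Littlewood–Offord problem*, arXiv:1611.00831.
7. F. Götze and A. Yu. Zaitsev, *Improved applications of Arak's inequalities to the Littlewood–Offord problem*, Zap. Nauchn. Sem. POMI 535 (2024), 70–91; arXiv:2304.02268.
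8. G. Halász, *Estimates for the concentration function of combinatorial number theory and probability*, Period. Math. Hungar. 8 (1977), 197–211.
9. H. Nguyen and V. Vu, *Optimal inverse Littlewood–Offord theorems*, Adv. Math. 226 (2011), 5298–5319.
10. T. Tao and V. Vu, *John-type theorems for generalized arithmetic progressions and iterated sumsets*, Adv. Math. 219 (2008), 428–449.
11. T. Tao and V. Vu, *Inverse Littlewood–Offord theorems and the condition number of random discrete matrices*, Ann. of Math. 169 (2009), 595–632.
12. T. Tao and V. Vu, *A sharp inverse Littlewood–Offord theorem*, Random Structures Algorithms 37 (2010), 525–539.
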